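\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\newtheorem{defn}{Definition}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\LR}[1]{{\langle #1 \rangle}}
\newcommand{\e}{\varepsilon}
\newcommand{\F}{\mathcal{F}}
\newcommand{\ha}{\widehat}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dv}{div}

\title[Supersonic flow for the Gross--Pitaevskii equation]
{Stationary supersonic flow past a weak obstacle\\ of arbitrary shape for\\ the Gross--Pitaevskii equation in 3D}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct stationary outgoing solutions of the $3$D Gross--Pitaevskii equation with a moving potential, for every supersonic speed and every sufficiently small localized potential. No symmetry or smoothness of the potential is assumed. The main step is a bilinear estimate for outgoing waves. It comes from a convolution estimate on the Cherenkov surface, which has a conical point and on which transversality degenerates for some resonant triples. As a corollary, we justify the drag formula of linear response theory for the nonlinear equation.
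\end{abstract}
\maketitle

\section{Introduction}
We study the Gross--Pitaevskii equation with a moving potential,
\[
i\partial_t\Psi+\Delta\Psi=\bigl(|\Psi|^2-1+V(x+ct\mathbf e_1)\bigr)\Psi,\qquad (t,x)\in\R\times\R^3,
\]
where $V$ is real valued and $c>0$. It describes an obstacle dragged at speed $c$ through a Bose--Einstein condensate. A flow which is stationary in the frame of the obstacle has the form $\Psi=\psi(x+ct\mathbf e_1)$, with
\begin{equation}\label{GP}
ic\partial_1\psi+\Delta\psi=(|\psi|^2-1+V)\psi,\qquad \psi(x)\to1\ \text{ as } |x|\to\infty .
\end{equation}
The linearization at $\psi=1$, $V=0$ has determinant
\[
D(\xi)=|\xi|^4+2|\xi|^2-c^2\xi_1^2 .
\]
When $c$ exceeds the sound speed $\sqrt2$, the set $S=\{D=0\}$ is a compact surface with a conical point at the origin. The obstacle is then expected to radiate waves with frequencies on $S$ and to feel a drag. This is Landau's mechanism for the breakdown of superfluidity.

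In one dimension \eqref{GP} is an ordinary differential equation. See Hakim \cite{Ha} and Mari\c{s} \cite{Ma03} for subsonic flows and Pavloff \cite{Pa} for supersonic ones. Lin and Wei \cite{LW} constructed subsonic flows past an impenetrable obstacle in the plane. For supersonic speeds in higher dimensions, the theorems we know of are negative. Gravejat \cite{Gr} and Mari\c{s} \cite{Ma08} excluded nonconstant solutions of finite energy when $V=0$. Tarquini excluded them for a class of nonnegative potentials, in a range of speeds which is $\sqrt2<c<\sqrt6$ in $\R^3$; see the account in \cite[Section 3]{CV}. The radiating wake and the drag have been computed in linear response theory \cite{KM,AP}, and compared with experiments and simulations \cite{CHCS,HGL}. Fr\"ohlich and Gang \cite{FG} proved that Cherenkov radiation decelerates a particle in a model whose field equation is linear. As far as we are aware, the literature contains no construction of the wake for the nonlinear equation \eqref{GP} in dimension greater than one.

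The closest nonlinear theory is that of the Helmholtz equation. Guti\'errez \cite{Gu} and Ev\'equoz and Weth \cite{EW} use resolvent estimates of Stein--Tomas type, which in $\R^3$ call for a nonlinearity that is at least cubic. Gell-Redman, Hassell, Shapiro and Zhang \cite{GHSZ} obtain asymptotics for higher powers. Equation \eqref{GP} is quadratic in $\psi-1$, its waves decay only like $|x|^{-1}$, and $S$ contains resonant triples.

Our purpose is to solve \eqref{GP} for all $c>\sqrt2$ and all weak obstacles. To formulate the radiation condition, put $\psi=e^{a+i\varphi}$ with $a,\varphi$ real. Then \eqref{GP} becomes
\begin{equation}\label{sys}
-c\partial_1\varphi+\Delta a-2a=N_0,\qquad c\partial_1a+\Delta\varphi=\dv N,
\end{equation}
where
\begin{equation}\label{NN}
\begin{split}
N_0&=V+|\nabla\varphi|^2-|\nabla a|^2+e^{2a}-1-2a,\\
N&=-(e^{2a}-1)\nabla\varphi-\tfrac c2(e^{2a}-1-2a)\mathbf e_1 .
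\end{split}
\end{equation}
Switching on the sources adiabatically replaces $c\partial_1$ by $c\partial_1+\e$, and hence $D$ by $D+2ic\e\xi_1+\e^2$. Accordingly, we call a solution \emph{outgoing} if
\begin{equation}\label{out}
\ha a=-\frac{|\xi|^2\ha N_0+c\xi_1\,\xi\cdot\ha N}{D+i0\xi_1},\qquad
\ha\varphi=-i\,\frac{c\xi_1\ha N_0+(|\xi|^2+2)\,\xi\cdot\ha N}{D+i0\xi_1}.
\end{equation}
These boundary values are defined in \eqref{KP}. The Banach space $\mathcal X$ in our main theorem is also defined in Section 2. It consists of continuous functions vanishing at infinity. We write $\|V\|_*=\|\LR{x}^7V\|_{L^4(\R^3)}$.

\begin{thm}\label{main}
For every $c>\sqrt2$ there are $\e_0,r_0,C>0$ with the following property. If $V$ is real and $\|V\|_*\le\e_0$, then \eqref{GP} has a unique outgoing solution $\psi=e^{a+i\varphi}$ with $\|(a,\nabla a,\nabla\varphi)\|_{\mathcal X}\le r_0$. It belongs to $W^{2,4}_{\rm loc}$, and $\psi\to1$, $\nabla\psi\to0$ at infinity. If $(a_V,\varphi_V)$ is the linear response, given by \eqref{out} with $(N_0,N)=(V,0)$, then
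\begin{equation}\label{born}
\|(a,\varphi)\|_{W^{1,\infty}}\le C\|V\|_*,\qquad
\|(a-a_V,\varphi-\varphi_V)\|_{W^{1,\infty}}\le C\|V\|_*^2 .
\end{equation}
\end{thm}

For example, $V$ may be a small multiple of the indicator function of any bounded measurable set. The drag on the obstacle is $\mathsf F=-\int V\partial_1|\psi|^2dx$.

\begin{cor}\label{drag}
With $\ha V(\xi)=\int e^{-ix\cdot\xi}V dx$, the solution of Theorem \ref{main} satisfies
\[
\mathsf F=\frac1{4\pi^2}\int_S\frac{|\xi_1|\,|\xi|^2\,|\ha V(\xi)|^2}{|\nabla D(\xi)|}\,dS(\xi)+O(\|V\|_*^3).
\]
If $V=\e V_0$ and $\ha V_0$ does not vanish identically on $S$, then for all small $\e\ne0$ we have $\mathsf F>0$ and $|\psi|^2-1\notin L^2$.
\end{cor}

If $\ha V$ is replaced by $1$, the main term equals $(c^2-2)^2/(8\pi c^2)$. This is the formula of Astrakharchik and Pitaevskii \cite{AP} for a point impurity.

We solve \eqref{out} by contraction. This requires a bound, restricted to $S$, for the convolution of two distributions which are singular on $S$. Where the three normals are linearly independent, such bounds are given by the nonlinear Loomis--Whitney inequality \cite{BCW,BHT}. For our surface the normals become dependent whenever a resonant triple lies in a plane through the $\xi_1$-axis. We decompose dyadically in the size of the transversality, a technique of Bejenaru, Herr, Holmer and Tataru \cite{BHHT} and of Kinoshita \cite{Ki}, and we expand in angular modes about the axis. (Angular regularity is also used in the scattering theory for the Gross--Pitaevskii equation in \cite{GHN}.) For fixed modes, each dyadic piece contributes a bounded amount.

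Two further ingredients make the pieces summable. The first is an explicit factorization of the transversality function, valid up to the conical point. It leaves room in the exponents when we work in $L^p$ with respect to $\xi_1$, for suitable $p>2$. The second handles a high angular mode interacting with a low one, where angular regularity gives no gain. There we show that the angles of the resonant triangle define a nondegenerate trilinear oscillatory integral in the sense of Christ, Li, Tao and Thiele \cite{CLTT}.

Section 2 contains the function spaces and the linear estimates. The bilinear estimate is proved in Section 3, and Theorem \ref{main} and Corollary \ref{drag} in Section 4. The algebraic proof of Lemma \ref{geom} is postponed to the Appendix.

\section{Preliminaries}
We fix $c>\sqrt2$. The constants in $\lesssim$ and $\sim$ may depend on $c$, but never on angular modes. The letters $C$ and $\beta$ denote large and small positive constants which may change from line to line. We write $C_0$ for the continuous functions vanishing at infinity, and $x=(x_1,x')$.

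We use the coordinates $\xi=(z,\sqrt\sigma\cos\theta,\sqrt\sigma\sin\theta)$, so that $d\xi=\frac12dz\,d\sigma\,d\theta$. Put
\begin{gather*}
E(z)=\sqrt{1+c^2z^2},\qquad z_*=\sqrt{c^2-2},\qquad w(z)=|z_*^2-z^2|^{-1/4},\\
s(z)=E(z)-1-z^2=\frac{z^2(z_*^2-z^2)}{E(z)+1+z^2},\qquad \lambda=\sigma-s(z).
\end{gather*}
Then $D=\lambda\tilde D$ with $\tilde D=|\xi|^2+1+E(z)$, so $S=\{\lambda=0\}$. The points of $S$ with $z=\pm z_*$ lie on the axis, and we call these values of $z$ the poles. For bounded $z$,
\begin{equation}\label{sw}
w\gtrsim1,\qquad |s|^{-1/4}\sim|z|^{-1/2}w .
\end{equation}
For a polynomial $P$ of degree at most $4$ and $F\in L^2$, we define
\begin{equation}\label{KP}
K_PF=\F^{-1}\frac{P\ha F}{D+i0\xi_1}:=\lim_{\e\downarrow0}\F^{-1}\frac{P\ha F}{\tilde D\,(\lambda+i\e\sgn z)},
\end{equation}
provided that the limit exists in $\mathcal S'$.

Given a function $f(z,\lambda)$ on $\R^2$ and $m\in\Z$, let $[f]_m$ be the function on $\R^3$ with Fourier transform $fe^{im\theta}$. Only the values of $f$ on $\{\sigma>0\}$ matter. The \emph{profile} of $[f]_m$ is $f\one_{\sigma>0}$. We abbreviate $\|f(z,\cdot)\|_{L^2}$ to $\|f(z)\|$.

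Choose $M$ so that $s(z)\le-1$ for $|z|\ge M$. The set $\{\xi:|\lambda|\le1\}$ lies in a ball $\{|\xi|\le M_1\}$. Choose $M'\geq 1$ so that $|z|,|\lambda|\le M'$ whenever $|\xi|\le2M_1$. The parameter $\mu$ always ranges over $\{1,\frac12,\frac14,\dots\}$.

\begin{defn}
Let $f$ be supported in $\{|z|\le M,\ |\lambda|\le\mu\}$. We call $f$ an \emph{input block} or a \emph{test block} of width $\mu$ if, respectively,
\begin{align*}
\|f(z)\|&\le|z|\mu^{-1/2}w(z)^{3/4}\alpha(z)\quad\text{with }\|\alpha\|_{L^{11}}\le1,\\
\|f(z)\|&\le|z|\mu^{-1/2}w(z)^{-3/4}\alpha(z)\quad\text{with }\|\alpha\|_{L^{12/11}}\le1 .
\end{align*}
It is \emph{balanced} if $\int_\R f(z,\lambda)d\lambda=0$ for all $z$. A \emph{flat} input or test block is a function supported in $\{|z|,|\lambda|\le M'\}$ with $\|f(z)\|\le\alpha(z)$, where $\alpha$ satisfies the corresponding condition above.
\end{defn}

\begin{defn}
Let $\gamma=\min(\beta_0/4,1/300)$, where $\beta_0$ is the exponent in Proposition \ref{tri}. (That proposition does not involve $\gamma$.) For a profile $f$ put $\|f\|_B=\|\LR\xi^3f\|_{L^{12}_zL^2_\lambda}$ and
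\[
\|[f]_m\|_{Y_m}=\|f\|_B+\sup_\mu\ \sup_\phi\ \mu^{-\gamma}\Bigl|\iint f\phi\,dz\,d\lambda\Bigr|,
\]
where $\phi$ runs over the balanced test blocks of width $\mu$. The norm $\|u\|_{X_m}$ is the infimum of all $A>0$ such that
\begin{equation}\label{rep}
A^{-1}u=[b]_m+W,\qquad W=\sum_\mu[f_\mu+\mu^\gamma f_\mu']_m ,
\end{equation}
where $\|b\|_B\le1$, the functions $f_\mu,f'_\mu$ are input blocks of width $\mu$, and $f_\mu$ is balanced. For $u=\sum_mu_m$, decomposed into angular modes, we set
\[
\|u\|_X=\sum_m\LR m\|u_m\|_{X_m},\qquad \|u\|_Y=\sum_m\LR m\|u_m\|_{Y_m}.
\]
Finally, $Z=\LR x^{-7}W^{1,4}(\R^3)$, $\mathcal X=X+Z$ and $\mathcal Y=Y+Z$.
\end{defn}

Clearly $Y\subset X$. H\"older's inequality gives
\begin{equation}\label{BL1}
\|\LR\xi f\|_{L^1}+\|f\|_{L^2}\lesssim\|f\|_B .
\end{equation}
The series in \eqref{rep} is controlled by the next lemma.

\begin{lem}\label{bessel}
If $f$ is supported in $\{|\lambda|\le\mu\}$, then
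\[
\sup_{x'}|\F_{x_1}[f]_m(z,x')|\lesssim\mu^{1/2}\|f(z)\|.
\]
If $\int f\,d\lambda=0$, the right side may be multiplied by $(\mu/|s(z)|)^{1/4}$.
\end{lem}
\begin{proof}
We must bound $\int_{\sigma>0}fJ_m(\rho\sqrt\sigma)d\lambda$, where $\rho=|x'|$. We use $|J_m|,|J_m'|\le1$ and Landau's bound $|J_m(r)|\le r^{-1/3}$, which is uniform in $m$ \cite{La}. The first claim is immediate, and so is the second unless $s>2\mu$. In that case
\[
|J_m(\rho\sqrt\sigma)-J_m(\rho\sqrt s)|\lesssim\min\bigl(\rho\mu s^{-1/2},(\rho\sqrt s)^{-1/3}\bigr)\le(\mu/s)^{1/4}.\qedhere
\]
\end{proof}

It follows that the series $W$ in \eqref{rep} converges uniformly, and that
\begin{equation}\label{Wsup}
\int\sup_{x'}|\F_{x_1}W(z,x')|\,dz\lesssim1 .
\end{equation}
Since $\ha W$ is supported in $\{|\xi|\le M_1\}$, the same holds for each derivative of $W$. Thus $X$ embeds in $C_0\cap W^{1,\infty}$, and all the spaces above are Banach spaces.

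\begin{lem}\label{lin}
Let $P$ be a monomial of degree $d$. Then $K_P$ is bounded from $Y$ to $X$ if $2\le d\le4$, and from $Y$ to $C_0$ if $d=1$.
\end{lem}
\begin{proof}
Let $f$ be a profile with $\|[f]_m\|_{Y_m}\le1$, and let $A_\mu f(z)$ be its average over $|\lambda|\le\mu$. By duality,
\[
\bigl\|\,|z|w^{-3/4}\mu^{-1/2}\|f-A_\mu f\|_{L^2(|\lambda|\le\mu)}\bigr\|_{L^{12}(|z|\le M)}\le\mu^\gamma .
\]
Summing the differences $A_{\mu/2}f-A_\mu f$, we find that $A_\mu f$ converges a.e.\ to a trace $f^0(z)$, and that
\begin{equation}\label{trace}
|f^0(z)|+\mu^{-\frac12-\gamma}\|f-f^0\|_{L^2(|\lambda|\le\mu)}\le|z|^{-1}w^{3/4}\alpha_\mu(z),\qquad\|\alpha_\mu\|_{L^{12}}\lesssim1 .
\end{equation}

The symbol $P/\tilde D$ is a linear combination of terms $p\,e^{il\theta}$ with $p=z^j\sigma^{k/2}/\tilde D$, $j+k=d$ and $|l|\le4$. The factor $e^{il\theta}$ only shifts the mode. Extend $p$ to $\sigma<0$ by its value at $\sigma=0$, and let $p^0(z)$ be its value at $\lambda=0$. Outside $Q=\{|z|\le M,|\lambda|\le1\}$ the quotient $p/\lambda$ is bounded on $\{\sigma>0\}$, so this region contributes to $b$ in \eqref{rep}. On $Q$ we write
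\begin{equation}\label{split}
\frac{pf}{\lambda+i0\sgn z}=\frac{p^0f^0}{\lambda+i0\sgn z}+\frac{p^0(f-f^0)}\lambda+\frac{(p-p^0)f}\lambda .
\end{equation}

Let $d\ge2$. Then $|p^0|\lesssim z^2$ and $|p-p^0|\lesssim|\lambda|+|z||\lambda|^{1/2}$ on $Q$. With $\eta_\mu=(2\mu)^{-1}\one_{|\lambda|\le\mu}$ we have
\[
\frac{\one_{|\lambda|\le1}}{\lambda\pm i0}=\mp i\pi\eta_1+\sum_\mu\Bigl(\frac{\one_{\mu/2<|\lambda|\le\mu}}\lambda\mp i\pi(\eta_{\mu/2}-\eta_\mu)\Bigr).
\]
By \eqref{trace}, the first term of \eqref{split} is therefore, up to a constant, an input block of width $1$ plus one balanced input block of each width. The second term, restricted to $\mu/2<|\lambda|\le\mu$, is $O(\mu^\gamma)$ times an input block. The third term contributes to $b$ where $|\lambda|\ge z^2$. Its restriction to $\{|\lambda|<z^2,\ \mu/2<|\lambda|\le\mu\}$ satisfies the pointwise bound of an input block with
\[
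\alpha=C\mu^{1/2}|z|^{-1}\one_{z^2>\mu/2}\,\alpha_\mu,\qquad\|\alpha\|_{L^{11}}\lesssim\mu^{1/264}\le\mu^\gamma .
\]
This gives the bound in $X$.

Let $d=1$. Now $|p^0|\lesssim|z|$ and $|p-p^0|\lesssim|\lambda|^{1/2}$. The blocks arising from the first two terms carry an additional factor $|z|^{-1}$. By Lemma \ref{bessel} their series still converges uniformly, since $|z|^{-1/2}w^{7/4}\in L^{11/10}_{\rm loc}$. The third term is integrable, because
\[
\|f\|_{L^2(|\lambda|\le\mu)}\lesssim\|f(z)\|^{1/2}\bigl(\mu^{1/2}|z|^{-1}w^{3/4}\alpha_\mu\bigr)^{1/2}.
\]

It remains to justify the limit \eqref{KP}. Outside $Q$, and for the last two terms of \eqref{split}, this is dominated convergence. For the first term, we pair with an angular coefficient of a Schwartz function. It is H\"older continuous in $\lambda$ except for a jump at $\lambda=-s(z)$. So the $\lambda$-integral converges when $s(z)\ne0$ and is $O(\log(2+|s|^{-1}))$ uniformly in $\e$. This is integrable against $|p^0f^0|$.
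\end{proof}

Let $\Pi$ be a Fourier multiplier whose symbol is real, even, smooth, compactly supported and equal to $1$ near $S$.

\begin{lem}\label{lin2}
Let $P$ be a monomial of degree $d$. Then $K_P$ is bounded from $\mathcal Y$ to $\mathcal X$ if $2\le d\le4$, and from $\LR x^{-7}L^4$ to $\mathcal X$ if $2\le d\le3$. If $d=1$, it is bounded from both spaces to $C_0$.
\end{lem}
\begin{proof}
The operator $K_P(1-\Pi)$ has a smooth symbol of order $d-4$. It maps $Z$ to $Z$, and it maps $\LR x^{-7}L^4$ to $Z$ if $d\le3$. By Lemma \ref{lin} it suffices to show $\|\Pi F\|_Y\lesssim\|F\|_*$.

Let $\|F\|_*\le1$. Then $\ha{\Pi F}$ is bounded in $C^4$ and compactly supported. Its $m$th angular coefficient is $O(\LR m^{-3})$ in $C^{1/2}$ as a function of $\sigma>0$. The pairing of this profile with a balanced test block is thus
\[
\lesssim\LR m^{-3}\int_{|z|\le M}\bigl(\mu^{1/2}+\one_{|s(z)|\le\mu}\bigr)\alpha\,dz\lesssim\LR m^{-3}\mu^{1/24}.\qedhere
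\]
\end{proof}

We also need three standard sublevel set estimates, for $0<\e<1$.
\begin{itemize}
\item[(S1)] If $q\not\equiv0$ is real analytic on $\R^2$, then the part of $\{|q|\le\e\}$ in a fixed bounded set has measure $O(\e^\beta)$.
\item[(S2)] If $q$ is a monic polynomial of degree $d$ on $\R$, then $|\{|q|\le\e\}|\le2d\e^{1/d}$. This holds for all $\e>0$.
\item[(S3)] If $q\not\equiv 0$ is a polynomial of degree at most $d$ and $Q\subset\R^3$ is a box, then $|\{\lambda\in Q:|q|\le\e\sup_Q|q|\}|\le C_d\,\e^{1/d}|Q|$; see \cite{CW}.
\end{itemize}

\section{Proof of the key estimate}
The whole construction rests on the following product estimate.

\begin{thm}\label{key}
We have $\|uv\|_Y\lesssim\|u\|_X\|v\|_X$.
\end{thm}

We first express the product through a trilinear form. Consider three frequencies with sum zero. Their first components form a point $\mathbf z$ of the plane $\Gamma=\{z_1+z_2+z_3=0\}$, which carries the measure $d\mathbf z=dz_1dz_2=dz_1dz_3$. Their transverse components form a triangle with sides $\sqrt{\sigma_j}$. Let $\Theta_j\in[0,\pi]$ be the angle between the two transverse vectors other than the $j$th, and put
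\[
G=G(\sigma_1,\sigma_2,\sigma_3)=2\sum_{i<j}\sigma_i\sigma_j-\sum_j\sigma_j^2 .
\]
We have $\sigma_3=\sigma_1+\sigma_2+2\sqrt{\sigma_1\sigma_2}\cos\Theta_3$. Hence, for fixed $\sigma_1,\sigma_2$,
\begin{equation}\label{jac}
G=4\sigma_1\sigma_2\sin^2\Theta_3,\qquad |d\Theta_3|=G^{-1/2}|d\sigma_3| .
\end{equation}
When $G=0$ the normals to the level surfaces of $\lambda$ at the three frequencies are coplanar, and we use $G$ to measure transversality. Define
\[
T(f_1,f_2,f_3)=\int_\Gamma\int_{\sigma_j>0,\ G>0}\ \prod_{j=1}^3f_j(z_j,\lambda_j)\,\frac{\cos(m_2\Theta_1-m_1\Theta_2)}{\sqrt G}\,d\sigma_1d\sigma_2d\sigma_3\,d\mathbf z,
\]
where $\lambda_j=\sigma_j-s(z_j)$. By \eqref{jac} and the evenness of $s$, the integral of the profile of $[f_1]_{m_1}[f_2]_{m_2}$ against $f_3(-z,\lambda)$ equals $\pm T$ times an absolute constant. Throughout this section
\[
m=\max(|m_1|,|m_2|),\quad n=\min(|m_1|,|m_2|),\quad s_j=s(z_j),\quad w_j=w(z_j),
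\]
and all variables in $T$ stay in a fixed bounded set.

\begin{prop}\label{tri}
There is $\beta_0>0$ with the following property. Let $f_1,f_2$ be input blocks and $f_3$ a test block, at most one of the three being flat. Let $\mu_j$ be the widths of the other blocks, and $L=\log(2/\min\mu_j)$. Let $\mu_*$ be the least width of a balanced block, with $\mu_*=1$ if there is none. Then
\[
|T(f_1,f_2,f_3)|\lesssim\LR n\,L\,\mu_*^{\beta_0}.
\]
\end{prop}

After proving a bound which uses no cancellation, we treat two cases, separated by a parameter $\kappa\in(0,1]$:

Case 1: nearly coplanar interactions, $G\le\kappa$;

Case 2: transversal interactions, $G\ge\kappa/2$.

\noindent
In Subsections \ref{ss0}--\ref{ss2} the functions $f_j$ are as in Proposition \ref{tri}, and $\alpha_j$ denotes the function attached to $f_j$ in the definition of a block.

\subsection{An estimate without cancellation}\label{ss0}
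The following lemma describes $G$ on resonant triples. It is proved in the Appendix.

\begin{lem}\label{geom}
There is a symmetric real analytic function $h$ on $\Gamma$ such that
\[
G_0(\mathbf z):=G(s_1,s_2,s_3)=\tfrac12\,h(\mathbf z)\prod_{j=1}^3(E(z_j)-1).
\]
In particular $|G_0|\sim(z_1z_2z_3)^2|h|$ on bounded sets. Moreover:
\begin{itemize}
\item[(i)] At a zero of $h$, at most one $z_j$ is a pole.
\item[(ii)] At a zero of $h$, the derivative of $h$ along the line $z_3=\mathrm{const}$ is nonzero, unless $z_1=z_2=\pm z_*/2$.
\item[(iii)] Near these two exceptional points there are smooth coordinates $(v,z_3)$ in which $|h|\sim|s_3-v^2|$.
\item[(iv)] The function $h$ has a zero with $0<|z_j|<z_*$ for all $j$.
\end{itemize}
\end{lem}

\begin{lem}\label{kernel}
The function
\[
\mathcal J=|h|^{-1/2}(w_1w_2)^{3/4}w_3^{-3/4}+|h|^{-1/4}(w_1w_2)^{7/4}w_3^{1/4}
\]
belongs to $L^{13}_{z_3}L^{5/4}_{z_1}$ on bounded subsets of $\Gamma$.
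\end{lem}
\begin{proof}
It suffices to work near one point $\mathbf z^0$. Let $d_j$ be the distance from $z_j$ to the poles, so that $w_j\sim d_j^{-1/4}$. Note that $w_3^{1/4}\sim d_3^{-1/16}\in L^{13}_{\rm loc}$.

If $h(\mathbf z^0)\ne0$, then $\mathcal J\lesssim(d_1d_2)^{-7/16}d_3^{-1/16}$. This suffices unless $z_1^0$ and $z_2^0$ are both poles. In that case $z_3^0$ is not a pole, and $\|\mathcal J\|_{L^{5/4}_{z_1}}\lesssim|z_3-z_3^0|^{-3/40}\in L^{13}_{\rm loc}$.

If $\mathbf z^0$ is a nonexceptional zero, then $|h|\sim|z_1-\zeta(z_3)|$ for a smooth $\zeta$, by (ii). By (i), the exponents of the singularities of each term of $\mathcal J$ in the variable $z_1$ add up to at most $11/16<4/5$. Thus $\|\mathcal J\|_{L^{5/4}_{z_1}}\lesssim d_3^{-1/16}$.

Near an exceptional point, $w_1\sim w_2\sim1$ and $|s_3|\sim d_3$. By (iii), the $L^{5/4}_{z_1}$ norms of $|h|^{-1/2}$ and $|h|^{-1/4}$ are $O(d_3^{-1/10})$ and $O(1)$. Since $w_3^{-3/4}\sim d_3^{3/16}$, we again get $\|\mathcal J\|_{L^{5/4}_{z_1}}\lesssim d_3^{-1/16}$.
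\end{proof}

For $0<g\le\infty$ put
\[
I_g(\mathbf z)=\int_{\sigma_j>0,\ 0<G\le g}|f_1f_2f_3|\,G^{-1/2}\,d\sigma_1d\sigma_2d\sigma_3 .
\]

\begin{prop}\label{abs}
For every measurable $\Omega\subset\Gamma$,
\[
\int_\Omega I_\infty\,d\mathbf z\lesssim L\min(1,|\Omega|)^{1/156}.
\]
\end{prop}
\begin{proof}
We will show that
\begin{equation}\label{ptw}
I_\infty(\mathbf z)\lesssim L\,\mathcal J(\mathbf z)\,\alpha_1(z_1)\alpha_2(z_2)\alpha_3(z_3).
\end{equation}
This suffices. Indeed, we may assume that $\Omega$ lies in our bounded set, and H\"older's inequality gives
\[
\int_\Omega\mathcal J\alpha_1\alpha_2\alpha_3\,d\mathbf z\le\|\mathcal J\one_\Omega\|_{L^{12}_{z_3}L^{11/9}_{z_1}}\le\|\mathcal J\|_{L^{13}_{z_3}L^{5/4}_{z_1}}\|\one_\Omega\|_{L^{156}_{z_3}L^{55}_{z_1}}\lesssim|\Omega|^{1/156}.
\]

From \eqref{jac} we obtain
\begin{equation}\label{ang}
\int_{0<G\le g}G^{-1/2}d\sigma_3\lesssim\min\bigl(1,g^{1/2}(\sigma_1\sigma_2)^{-1/2}\bigr),
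\end{equation}
and hence, by Cauchy--Schwarz,
\begin{equation}\label{whit}
\int_{g/2<G\le g}|f_3|G^{-1/2}d\sigma_3\lesssim(\sigma_1\sigma_2)^{-1/4}\|f_3\one_{0<G\le g}\|_{L^2(d\sigma_3)} .
\end{equation}
Both estimates remain true when the indices are permuted. We also use
\begin{equation}\label{avg}
\int_{\sigma>0,\ |\sigma-s|\le\mu}\sigma^{-r}d\sigma\lesssim\mu|s|^{-r}\qquad(0\le r<1).
\end{equation}

We start with very small $G$. On the part of $I_g$ where $\sigma_3$ is the largest variable, Cauchy--Schwarz and \eqref{ang} give the bound
\begin{multline*}
\Bigl(\int|f_1f_2|^2G^{-\frac12}\Bigr)^{\frac12}\Bigl(\int|f_3|^2\int_0^{\sigma_3}g^{\frac12}(\sigma_1\sigma_3)^{-\frac12}d\sigma_1d\sigma_3\Bigr)^{\frac12}
\lesssim g^{\frac14}\prod_j\|f_j(z_j)\| .
\end{multline*}
The other parts are symmetric. For $g=(\min\mu_j)^6$ this is $O(\mathcal J\alpha_1\alpha_2\alpha_3)$. There remain $O(L)$ dyadic regions $g/2<G\le g$, and it is enough to bound each of them by $C\mathcal J\alpha_1\alpha_2\alpha_3$.

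Suppose that $f_k$ is flat, and let $i,j$ be the other indices. Applying \eqref{whit} in $\sigma_k$, and then \eqref{avg}, gives the bound
\[
(\mu_i\mu_j)^{1/2}|s_is_j|^{-1/4}\prod_l\|f_l(z_l)\| .
\]
By \eqref{sw} this is at most $C(w_1w_2)^{7/4}w_3^{1/4}\alpha_1\alpha_2\alpha_3$, as required.

Suppose that no block is flat, and put
\[
\Xi=\prod_j\mu_j^{1/2}\|f_j(z_j)\|\le|z_1z_2z_3|(w_1w_2)^{3/4}w_3^{-3/4}\alpha_1\alpha_2\alpha_3 .
\]
The part where $|G_0|\le2G$ contributes $O(|G_0|^{-1/2}\Xi)$. On the rest, $|G_0|\le2|G_0-G|$. The function $G$ is quadratic, and $|\partial_{\sigma_k}G|\le4\sqrt{\sigma_i\sigma_j}$ where $G\ge0$. So for some ordering $(i,j,k)$ of the indices we have
\[
|G_0|\lesssim\mu_k\sqrt{\sigma_i\sigma_j}\qquad\text{or}\qquad|G_0|\lesssim\mu_k^2 .
\]
We apply \eqref{whit} in $\sigma_k$. Under the first alternative $(\sigma_i\sigma_j)^{-1/4}\lesssim\mu_k^{1/2}|G_0|^{-1/2}$, and we again get $O(|G_0|^{-1/2}\Xi)$. Under the second, $1\lesssim\mu_k^{1/2}|G_0|^{-1/4}$, and \eqref{avg} gives $O(|G_0|^{-1/4}|s_is_j|^{-1/4}\Xi)$. Finally, Lemma \ref{geom} and \eqref{sw} yield
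\[
|z_1z_2z_3||G_0|^{-1/2}\sim|h|^{-1/2},\qquad|z_1z_2z_3||G_0|^{-1/4}|s_is_j|^{-1/4}\lesssim|h|^{-1/4}w_1w_2w_3 .
\]
This proves \eqref{ptw}.
\end{proof}

\subsection{Case 1: nearly coplanar interactions}\label{ss1}
If all blocks are thin, the condition $G\le\kappa$ confines $\mathbf z$ to a small set. If one block is thick, we estimate the convolution of the other two in $L^2$.

\begin{prop}\label{case1}
We have $\int_\Gamma I_\kappa\,d\mathbf z\lesssim L\kappa^\beta$.
\end{prop}
\begin{proof}
Let $\delta\in[\kappa,1]$. If no block is flat and all widths are at most $\delta$, then $I_\kappa$ is supported where $|G_0|\lesssim\delta$. By (S1) and Proposition \ref{abs}, its integral is $O(L\delta^\beta)$.

Otherwise, let $\Omega$ be the set on which, for some $j$, either $\alpha_j(z_j)>\delta^{-1}$ or $z_j$ is within $\delta$ of $\{0,\pm z_*,\pm c\}$. Then $|\Omega|\lesssim\delta$, so $\Omega$ contributes $O(L\delta^\beta)$. The remaining argument does not distinguish input blocks from test blocks. We may therefore relabel so that $f_3$ is the flat block if there is one, and has width greater than $\delta$ if there is none. Outside $\Omega$ we have
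\[
\|f_3(z_3)\|\lesssim\delta^{-C},\qquad \|f_j(z_j)\|\lesssim\delta^{-C}\mu_j^{-1/2},\quad|s_j|\gtrsim\delta^2\quad(j=1,2).
\]

We claim that for fixed $\lambda_1,\lambda_2,z_3$ and $\sigma_3>0$,
\begin{equation}\label{sub}
|\{z_1:\mathbf z\notin\Omega,\ |G|\le g\}|\lesssim\delta^{-C}g^{1/8}.
\end{equation}
Here $z_2=-z_1-z_3$, $\sigma_j=E(z_j)-1-z_j^2+\lambda_j$ for $j=1,2$, and
\[
-G=(\sigma_1-\sigma_2)^2-2\sigma_3(\sigma_1+\sigma_2)+\sigma_3^2 .
\]
Replace $E(z_j)$ by $\iota_jE(z_j)$ with $\iota_1,\iota_2\in\{\pm1\}$, and multiply the four resulting expressions. The product is a polynomial in $z_1$. As $z_1\to+\infty$, the factors equal
\[
\bigl(((\iota_1-\iota_2)c+2z_3)^2+4\sigma_3\bigr)z_1^2+O(z_1).
\]
So the polynomial has degree $8$, and its leading coefficient is at least $256z_3^4(z_3^2-c^2)^2\gtrsim\delta^6$. Each factor is bounded on our range of variables, and \eqref{sub} follows from (S2).

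By \eqref{whit} and Cauchy--Schwarz, the region $\mathbf z\notin\Omega$, $g/2<G\le g$ contributes
\[
\lesssim\delta^{-C}\sup_{z_3,\sigma_3}\Bigl(\frac1{\mu_1\mu_2}\int\frac{\one_{0<G\le g}}{\sqrt{\sigma_1\sigma_2}}\,dz_1d\lambda_1d\lambda_2\Bigr)^{1/2},
\]
where the integral is over $\mathbf z\notin\Omega$, $|\lambda_j|\le\mu_j$ and $\sigma_j>0$. H\"older's inequality with exponents $3/2$ and $3$, together with \eqref{avg} and \eqref{sub}, bounds this by $C\delta^{-C}g^{1/48}$. Summing over $g=\kappa,\kappa/2,\dots$ we obtain
\[
\int_\Gamma I_\kappa\,d\mathbf z\lesssim L\delta^\beta+\delta^{-C}\kappa^{1/48}.
\]
Now take $\delta$ to be a small power of $\kappa$.
\end{proof}

\subsection{Case 2: transversal interactions}\label{ss2}
Let $0\le\chi\le1$ be smooth, with $\chi=0$ on $(-\infty,\frac12]$ and $\chi=1$ on $[1,\infty)$. Let $T_\kappa$ be the form $T$ with the additional factor $\chi(G/\kappa)$. For small $m$ its kernel is nearly constant across a thin block. For large $m$ the kernel oscillates in $\mathbf z$.

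\begin{prop}\label{case2}
If one of the blocks is balanced and has width $\mu$, then
\begin{equation}\label{lowm}
|T_\kappa|\lesssim\kappa^{-C}\LR m\mu .
\end{equation}
In all cases,
\begin{equation}\label{highm}
|T_\kappa|\lesssim\kappa^{-C}\LR n\LR m^{-\beta}.
\end{equation}
\end{prop}

The proof uses two lemmas. The operator $\mathcal D=\partial_{z_1}\partial_{z_2}(\partial_{z_1}-\partial_{z_2})$, in the coordinates $(z_1,z_2)$ on $\Gamma$, annihilates every function of a single $z_j$. The first lemma is an elementary case of the inequalities in \cite{CLTT}.

\begin{lem}\label{weyl}
If $\Phi$ is a real cubic polynomial and $|F_j|\le1$, then
\[
\Bigl|\iint_{[0,1]^2}F_1(z_1)F_2(z_2)F_3(z_1+z_2)e^{i\Phi}dz_1dz_2\Bigr|\lesssim\min(1,|\mathcal D\Phi|^{-1/4}).
\]
\end{lem}
\begin{proof}
After absorbing functions of $z_1$, $z_2$ and $z_1+z_2$ into the $F_j$, we may assume that $\Phi=\Lambda z_1^2z_2/2$ with $\Lambda=\mathcal D\Phi$. Cauchy--Schwarz in $z_1+z_2$ bounds the square of the integral by
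\[
C\int_{-1}^1\Bigl|\iint_{[0,1]^2}F_{1,r}(z_1)F_{2,r}(z_2)e^{i\Lambda rz_1z_2}dz_1dz_2\Bigr|dr
\]
with $|F_{j,r}|\le1$. By Plancherel's theorem the inner integral is $O(|\Lambda r|^{-1/2})$.
\end{proof}

In this subsection we put $\mu_j=M'$ for a flat block. We let $\mathbb E$ denote the average over $(\lambda_1,\lambda_2,\lambda_3)\in\prod_j[-\mu_j,\mu_j]$. The angles are regarded as functions of $\mathbf z$ and the $\lambda_j$, and $\mathcal D$ acts with the $\lambda_j$ fixed.

\begin{lem}\label{nondeg}
For $k=1,2$ and $0<\e<1$, uniformly in the widths,
\[
\mathbb E\,\bigl|\{\mathbf z:\sigma_j>0,\ G>0,\ |\mathcal D\Theta_k|\le\e\}\bigr|\lesssim\e^\beta .
\]
\end{lem}
\begin{proof}
By symmetry let $k=1$. We have $\partial_{\sigma_1}\Theta_1=-G^{-1/2}$, and $\sigma_jG^{1/2}\partial_{\sigma_j}\Theta_1$ is a polynomial for $j=2,3$. Hence
\[
\mathcal D\Theta_1=H(\mathbf z,\lambda_1,\lambda_2,\lambda_3)\,G^{-5/2}(\sigma_2\sigma_3)^{-3},
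\]
where $H$ is a polynomial in the $\lambda_j$ whose coefficients are real analytic on all of $\Gamma$. In particular $|H|\lesssim|\mathcal D\Theta_1|$.

We show that $H(\cdot,0)\not\equiv0$. At the zero of $h$ given by Lemma \ref{geom}(iv), all $s_j$ are positive. By (ii) and symmetry, the function $u=G_0/(4s_2s_3)$ has nonzero derivative there in each of the three directions occurring in $\mathcal D$. Nearby, on the side $u>0$ and for $\lambda_j=0$, either $\Theta_1$ or $\pi-\Theta_1$ equals $\arcsin\sqrt u$. Thus
\[
\mathcal D\Theta_1=\pm\tfrac38u^{-5/2}\,(\partial_{z_1}u)(\partial_{z_2}u)(\partial_{z_1}u-\partial_{z_2}u)+O(u^{-3/2}),
\]
which is unbounded. So $H(\cdot,0)\not\equiv0$.

By (S1), the set where $|H(\mathbf z,0)|\le\e^{1/2}$ has measure $O(\e^\beta)$. For every other $\mathbf z$, the supremum of $|H|$ over the box is at least $\e^{1/2}$, because the box contains the origin. By (S3), the proportion of the box on which $|H|\lesssim\e$ is then $O(\e^\beta)$.
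\end{proof}

\begin{proof}[Proof of Proposition \ref{case2}]
Since $G\le4\sigma_i\sigma_j$, we have $\sigma_j\gtrsim\kappa$ on the support of the kernel of $T_\kappa$. So the kernel, extended by zero, is smooth. It is $O(\kappa^{-1/2})$, and its first derivatives are $O(\kappa^{-C}\LR m)$. Put $F_j=\mu_jf_j$ and $b_j=(\mathbb E|F_j|^2)^{1/2}$. Since $w^{3/4}\in L^5_{\rm loc}$,
\begin{equation}\label{bj}
\|b_1\|_{L^3}+\|b_2\|_{L^3}+\|b_3\|_{L^{12/11}}\lesssim1 .
\end{equation}
Thus $\mathbb E\int|F_1F_2F_3|d\mathbf z\le\|b_1\|_{L^2}\|b_2\|_{L^2}\|b_3\|_{L^1}\lesssim1$. If $f_j$ is balanced, we subtract from the kernel its value at $\lambda_j=0$ and obtain \eqref{lowm}.

For \eqref{highm} we may assume $m\ge(2/\kappa)^{C'}$ with $C'$ large, because $|T_\kappa|\lesssim\kappa^{-1/2}$. For $R\ge1$,
\[
\mathbb E\,|F_j|\one_{|F_j|>R}\le R^{-1/11}b_j^{12/11}.
\]
By \eqref{bj}, discarding the values $|F_j|>R$ changes $T_\kappa$ by $O(\kappa^{-1/2}R^{-1/11})$. Taking $R$ to be a small power of $m$, we see that it is enough to prove \eqref{highm} when $|F_j|\le1$ for all $j$.

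By symmetry let $m=|m_2|$. We have to estimate integrals of the form
\[
\mathbb E\int_\Gamma F_1F_2F_3\,A\,e^{\pm im\Theta_1}d\mathbf z,\qquad A=\chi(G/\kappa)G^{-1/2}e^{\pm in\Theta_2},
\]
with $A$ extended by zero as before. Fix the $\lambda_j$ and divide the $(z_1,z_2)$-plane into squares of side $\ell=m^{-3/10}$. On a square meeting the support of $A$ we have $G\ge\kappa/4$ and $\sigma_j\gtrsim\kappa$. Take any point $\mathbf z^0$ of this square. Replace $A$ by $A(\mathbf z^0)$, and $\Theta_1$ by its cubic Taylor polynomial at $\mathbf z^0$. The integrand changes by
\[
O\bigl(\kappa^{-C}(\LR n\ell+m\ell^4)\bigr)=O(\kappa^{-C}\LR nm^{-1/5}).
\]
After rescaling, Lemma \ref{weyl} bounds the contribution of the square by
\[
C\kappa^{-C}\ell^2\Bigl(\LR nm^{-1/5}+\min\bigl(1,\,|m^{1/10}\mathcal D\Theta_1(\mathbf z^0)|^{-1/4}\bigr)\Bigr).
\]
We average over $\mathbf z^0$, sum over the squares and apply $\mathbb E$. Where $|\mathcal D\Theta_1|>m^{-1/20}$, the minimum is at most $m^{-1/80}$. By Lemma \ref{nondeg}, the remaining set has average measure $O(m^{-\beta})$. This proves \eqref{highm}.
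\end{proof}

\subsection{Summation}
\begin{proof}[Proof of Proposition \ref{tri}]
If no block is balanced, use Proposition \ref{abs}. Otherwise use \eqref{lowm} when $\LR m\le\mu_*^{-1/2}$, and \eqref{highm} when $\LR m>\mu_*^{-1/2}$. Together with Proposition \ref{case1} this gives
\[
|T|\lesssim L\kappa^\beta+\kappa^{-C}\LR n\mu_*^\beta .
\]
We take $\kappa$ to be a small power of $\mu_*$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{key}]
Since $\LR{m_1+m_2}\LR n\lesssim\LR{m_1}\LR{m_2}$, it suffices to show that $\|u_1u_2\|_{Y_{m_1+m_2}}\lesssim\LR n$ for $u_j=[b_j]_{m_j}+W_j$ as in \eqref{rep}.

For $[b_1]_{m_1}[b_2]_{m_2}$, the $B$ norm is bounded by \eqref{BL1} and Young's inequality. Also, by \eqref{BL1} and Cauchy--Schwarz, the Fourier transform of this product in $x_1$ is bounded in $L^\infty_zL^1_{x'}$. By Lemma \ref{bessel} and \eqref{sw}, its pairing with a balanced test block of width $\mu$ is
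\[
\lesssim\mu^{1/4}\int_{|z|\le M} w^{1/4}\alpha\,dz\lesssim\mu^{1/4}.
\]

For $[b_1]_{m_1}W_2$, the $B$ norm is bounded by Leibniz' rule, Minkowski's inequality and \eqref{Wsup}. The same applies to $W_1[b_2]_{m_2}$.

All remaining quantities are sums of forms $T$ with at most one flat block. In the pairing of $[b_1]_{m_1}W_2$ with a balanced test block, only the part of $b_1$ in $\{|\xi|\le2M_1\}$ matters, and this part is a bounded multiple of a flat input block. The $B$ norm of a product of two blocks is computed by duality against flat test blocks. The pairing of such a product with a balanced test block involves no flat block.

In each of these sums, $\mu_*^{\beta_0}$ is at most the product of $\mu_j^{\beta_0/3}$ over the balanced blocks, and $L\lesssim\prod_j\log(2/\mu_j)$. The blocks $f'_\mu$ come with the coefficient $\mu^\gamma$. Proposition \ref{tri} therefore shows that the sums over the input widths converge absolutely. They are $O(\LR n)$ for a flat test block. For a balanced test block of width $\mu_3$ they are
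\[
O\bigl(\LR n\mu_3^{\beta_0/3}\log(2/\mu_3)\bigr)=O(\LR n\mu_3^\gamma).
\]
Since the series $W_j$ converge uniformly, these sums represent the actual products.
\end{proof}

\section{Construction of the flow}
\begin{proof}[Proof of Theorem \ref{main}]
We have $Z\cdot Z\subset Z$ by Sobolev embedding, and $X\cdot Z\subset Z$ because $X\subset W^{1,\infty}$. With Theorem \ref{key} this gives
\[
\|uv\|_{\mathcal X}\lesssim\|uv\|_{\mathcal Y}\lesssim\|u\|_{\mathcal X}\|v\|_{\mathcal X}.
\]
Regard $U=(a,\nabla a,\nabla\varphi)$ as an unknown in $\mathcal X^7$, and write \eqref{NN} as $(N_0,N)=(V,0)+\mathcal N(U)$. The function $\mathcal N$ is entire and vanishes to second order at $0$. Expanding it in a power series, we get for $U,U'$ in the unit ball
\[
\|\mathcal N(U)-\mathcal N(U')\|_{\mathcal Y}\lesssim(\|U\|_{\mathcal X}+\|U'\|_{\mathcal X})\|U-U'\|_{\mathcal X}.
\]
The formulas \eqref{out} and their derivatives lead to the equation
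\begin{equation}\label{fix}
U=\mathcal K(V,0)+\mathcal K\mathcal N(U),
\end{equation}
where $\mathcal K$ is a matrix of operators $K_P$. All monomials which occur have degree $2$, $3$ or $4$, and those acting on $N_0$ have degree at most $3$. The operator $\mathcal K$ preserves real valued functions, since its regularized symbol is conjugated under $\xi\mapsto-\xi$.

By Lemma \ref{lin2}, for small $r_0$ and $\e_0$ the right side of \eqref{fix} is a contraction of the real ball of radius $r_0$ in $\mathcal X^7$. Its fixed point satisfies
\begin{equation}\label{size}
\|U\|_{\mathcal X}\lesssim\|V\|_*,\qquad\|\mathcal N(U)\|_{\mathcal Y}\lesssim\|V\|_*^2 .
\end{equation}
Define $a$ and $\varphi$ by \eqref{out}. Lemma \ref{lin2} shows that they belong to $C_0$. Differentiation commutes with the limit \eqref{KP}, so $U=(a,\nabla a,\nabla\varphi)$. The bounds \eqref{born} follow from \eqref{size} and Lemma \ref{lin2}.

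Since $\lambda/(\lambda+i\e\sgn z)\to1$ boundedly and almost everywhere, \eqref{sys} holds in $\mathcal S'$. Its second equation reads $\dv(e^{2a}\nabla\varphi)+\frac c2\partial_1e^{2a}=0$. As $a,\varphi\in C^1$, this gives $\Delta\varphi=-c\partial_1a-2\nabla a\cdot\nabla\varphi$. Hence $\Delta a,\Delta\varphi\in L^4_{\rm loc}$, and $\psi=e^{a+i\varphi}\in W^{2,4}_{\rm loc}$ solves \eqref{GP}. Every outgoing solution in the ball satisfies \eqref{fix}, which proves uniqueness.
\end{proof}

\begin{proof}[Proof of Corollary \ref{drag}]
By \eqref{born} and $\|V\|_{L^1}\lesssim\|V\|_*$,
\[
\mathsf F=-2\int V\partial_1a_V\,dx+O(\|V\|_*^3)=\frac{2i}{(2\pi)^3}\int\frac{\xi_1|\xi|^2|\ha V|^2}{D+i0\xi_1}\,d\xi+O(\|V\|_*^3).
\]
The numerator is odd, so the principal value vanishes. The remaining part $-i\pi\sgn(\xi_1)\delta(D)$ gives the stated formula. For $V=\e V_0$ as in the corollary, the main term is a positive multiple of $\e^2$.

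Suppose that $|\psi|^2-1\in L^2$, so that $a\in L^2$. Then the function
\[
q=|\xi|^2\ha N_0+c\xi_1\,\xi\cdot\ha N=-D\ha a
\]
satisfies $\|q\|_{L^2(|\lambda|\le\mu)}\lesssim\mu$. So each angular coefficient of $q$ has trace zero on $\{\lambda=0\}$. Choose a mode and a compact interval $I\subset(0,z_*)$ on which the corresponding coefficient of $|\xi|^2\ha V_0|_S$ does not vanish. By \eqref{trace} and \eqref{size}, the trace of this mode of $q$ equals $\e$ times that coefficient, up to an error $O(\e^2)$ in $L^{12}(I)$. For small $\e\neq0$ this is a contradiction.
\end{proof}

\begin{rem}
The proof is unchanged if $|\psi|^2-1$ is replaced by $f(|\psi|^2)$, where $f$ is real analytic near $1$, $f(1)=0$ and $f'(1)=1$. The constants in Theorem \ref{main} depend on $c$, and no claim is made about the dynamical stability of the flow.
\end{rem}

\section{Appendix (Proof of Lemma \ref{geom})}
Put $\omega_j=cz_j$ and $\tau_j=\omega_j/(1+E(z_j))\in(-1,1)$. Then $\tau_j$ is an odd function of $z_j$ with positive derivative, and
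\[
\omega_j=\frac{2\tau_j}{1-\tau_j^2},\qquad E(z_j)-1=\omega_j\tau_j,\qquad s_j=\omega_j\Bigl(\tau_j-\frac{\omega_j}{c^2}\Bigr).
\]
Let $e_1,e_2,e_3$ be the elementary symmetric functions of $\tau_1,\tau_2,\tau_3$. On $\Gamma$ the sum $\tau_i+\tau_j$ has the sign of $-\tau_k$, so $e_2\le0$. Also $2(1+e_2)=\prod(1+\tau_j)+\prod(1-\tau_j)>0$. Clearing denominators in $\sum\omega_j=0$ gives $e_1-e_1e_2+3e_3+e_2e_3=0$, that is,
\begin{equation}\label{nu}
e_1=-\nu e_3,\qquad \nu:=\frac{3+e_2}{1-e_2}\in(1,3],\qquad e_2=\frac{\nu-3}{\nu+1}.
\end{equation}

\smallskip\noindent\underline{The factorization.}
Assume that all $z_j\ne0$; the general case follows by continuity. Using $-\omega_k^2=\omega_k(\omega_i+\omega_j)$, we find
\begin{align*}
G_0&=\sum_{i<j}\omega_i\omega_j\Bigl(\frac{s_i}{\omega_i}+\frac{s_j}{\omega_j}\Bigr)^2
=\omega_1\omega_2\omega_3\sum_k\frac{(e_1-\tau_k+c^{-2}\omega_k)^2}{\omega_k}\\
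&=\frac{\omega_1\omega_2\omega_3}2\Bigl(\sum_k(e_1-\tau_k)^2\Bigl(\frac1{\tau_k}-\tau_k\Bigr)+\frac{8e_1}{c^2}\Bigr)\\
&=\frac{\omega_1\omega_2\omega_3}2\Bigl(\frac{e_1^2e_2}{e_3}-5e_1-e_1e_2-3e_3+\frac{8e_1}{c^2}\Bigr).
\end{align*}
By \eqref{nu} the last bracket equals $e_3h$, where
\[
h=\nu^2+\Bigl(2-\frac8{c^2}\Bigr)\nu-3 .
\]
This is the asserted factorization. The roots of this quadratic in $\nu$ are simple, since their product is $-3$. At the origin $\nu=3$ and $h=12-24/c^2>0$. We record that $s'(z)=z(c^2/E(z)-2)$ vanishes only for $z=0$ and for $z^2=c^2/4-c^{-2}$. For $c>\sqrt2$ the latter value lies strictly between $z_*^2/4$ and $z_*^2$. Hence $s'(z_*/2)\ne0$ and $s'(z_*)\ne0$.

\smallskip\noindent\underline{Proof of (i).}
Let $z_1$ and $z_2$ be poles. If $z_1=z_2$, then $G_0=-s(2z_*)^2\ne0$. If $z_1=-z_2$, move along the line $z_1=\mathrm{const}$. There $G_0=-(s_2-s_3)^2=-s'(z_*)^2z_3^2+O(z_3^3)$, so $h\ne0$ at $z_3=0$. The other pairs follow by symmetry.

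\smallskip\noindent\underline{Proof of (ii).}
Let a dot denote the derivative along $z_3=\mathrm{const}$, and suppose that $h=\dot h=0$. Then $\dot\nu=\dot e_2=0$. By \eqref{nu}, the cubic equation for $\tau_3$ reads
\[
\tau_3^3+e_2\tau_3=e_3(1-\nu\tau_3^2).
\]
If $\nu\tau_3^2=1$, this forces $\nu e_2=-1$, that is $(\nu-1)^2=0$, which is impossible. Differentiating the cubic equation therefore gives $\dot e_3=0$, and then $\dot e_1=0$ by \eqref{nu}. So $\dot\tau_2=-\dot\tau_1\ne0$ and $0=\dot e_2=\dot\tau_1(\tau_2-\tau_1)$. Hence $z_1=z_2$, and this value is nonzero because $h(0)>0$. Now $G_0=s_3(4s_1-s_3)$, and
\[
4s_1-s_3=4(E(z_1)-1)-(E(2z_1)-1)>0,
\]
since $(E(z)-1)/z^2$ is strictly decreasing in $|z|$. Thus $s_3=0$, which means $z_1=z_2=\pm z_*/2$.

\smallskip\noindent\underline{Proof of (iii).}
Write $G_0=As_3-(s_1-s_2)^2$ with $A=2(s_1+s_2)-s_3$. Near the exceptional points $A>0$. Since $s'(z_*/2)\ne0$, the function $v=(s_1-s_2)/\sqrt A$ and $z_3$ are local coordinates, and $G_0=A(s_3-v^2)$.

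\smallskip\noindent\underline{Proof of (iv).}
Consider the open triangle $\{z_1,z_2>0,\ z_1+z_2<z_*\}$. Near the origin $h>0$. On the side $z_1+z_2=z_*$ we have $G_0=-(s_1-s_2)^2$, which is negative at points close to the midpoint and distinct from it. So $h$ changes sign in the triangle. \qed

\begin{thebibliography}{99}
\bibitem{AP} G. E. Astrakharchik and L. P. Pitaevskii, \emph{Motion of a heavy impurity through a Bose--Einstein condensate}, Phys. Rev. A \textbf{70} (2004), 013608.
\bibitem{BHHT} I. Bejenaru, S. Herr, J. Holmer and D. Tataru, \emph{On the 2D Zakharov system with $L^2$ Schr\"odinger data}, Nonlinearity \textbf{22} (2009), 1063--1089.
\bibitem{BHT} I. Bejenaru, S. Herr and D. Tataru, \emph{A convolution estimate for two-dimensional hypersurfaces}, Rev. Mat. Iberoam. \textbf{26} (2010), 707--728.
\bibitem{BCW} J. Bennett, A. Carbery and J. Wright, \emph{A non-linear generalisation of the Loomis--Whitney inequality and applications}, Math. Res. Lett. \textbf{12} (2005), 443--457.
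\bibitem{CW} A. Carbery and J. Wright, \emph{Distributional and $L^q$ norm inequalities for polynomials over convex bodies in $\R^n$}, Math. Res. Lett. \textbf{8} (2001), 233--248.
\bibitem{CHCS} I. Carusotto, S. X. Hu, L. A. Collins and A. Smerzi, \emph{Bogoliubov--\v{C}erenkov radiation in a Bose--Einstein condensate flowing against an obstacle}, Phys. Rev. Lett. \textbf{97} (2006), 260403.
\bibitem{CLTT} M. Christ, X. Li, T. Tao and C. Thiele, \emph{On multilinear oscillatory integrals, nonsingular and singular}, Duke Math. J. \textbf{130} (2005), 321--351.
\bibitem{CV} \emph{Critical velocities for the 1D Gross--Pitaevskii equation with a traveling measure potential}, preprint (2026), arXiv:2612.21901.
\bibitem{EW} G. Ev\'equoz and T. Weth, \emph{Dual variational methods and nonvanishing for the nonlinear Helmholtz equation}, Adv. Math. \textbf{280} (2015), 690--728.
\bibitem{FG} J. Fr\"ohlich and Z. Gang, \emph{Emission of Cherenkov radiation as a mechanism for Hamiltonian friction}, Adv. Math. \textbf{264} (2014), 183--235.
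\bibitem{GHSZ} J. Gell-Redman, A. Hassell, J. Shapiro and J. Zhang, \emph{Existence and asymptotics of nonlinear Helmholtz eigenfunctions}, SIAM J. Math. Anal. \textbf{52} (2020), 6180--6221.
\bibitem{Gr} P. Gravejat, \emph{A non-existence result for supersonic travelling waves in the Gross--Pitaevskii equation}, Comm. Math. Phys. \textbf{243} (2003), 93--103.
\bibitem{GHN} Z. Guo, Z. Hani and K. Nakanishi, \emph{Scattering for the 3D Gross--Pitaevskii equation}, Comm. Math. Phys. \textbf{359} (2018), 265--295.
\bibitem{Gu} S. Guti\'errez, \emph{Non trivial $L^q$ solutions to the Ginzburg--Landau equation}, Math. Ann. \textbf{328} (2004), 1--25.
\bibitem{Ha} V. Hakim, \emph{Nonlinear Schr\"odinger flow past an obstacle in one dimension}, Phys. Rev. E \textbf{55} (1997), 2835--2845.
\bibitem{HGL} T.-L. Horng, S.-C. Gou, T.-C. Lin, G. A. El, A. P. Itin and A. M. Kamchatnov, \emph{Stationary wave patterns generated by an impurity moving with supersonic velocity through a Bose--Einstein condensate}, Phys. Rev. A \textbf{79} (2009), 053619.
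\bibitem{Ki} S. Kinoshita, \emph{Global well-posedness for the Cauchy problem of the Zakharov--Kuznetsov equation in 2D}, Ann. Inst. H. Poincar\'e C Anal. Non Lin\'eaire \textbf{38} (2021), 451--505.
\bibitem{KM} D. L. Kovrizhin and L. A. Maksimov, \emph{``Cherenkov radiation'' of a sound in a Bose condensed gas}, Phys. Lett. A \textbf{282} (2001), 421--427.
\bibitem{La} L. J. Landau, \emph{Bessel functions: monotonicity and bounds}, J. London Math. Soc. (2) \textbf{61} (2000), 197--215.
\bibitem{LW} F. Lin and J. Wei, \emph{Superfluids passing an obstacle and vortex nucleation}, Discrete Contin. Dyn. Syst. \textbf{39} (2019), 6801--6824.
\bibitem{Ma03} M. Mari\c{s}, \emph{Stationary solutions to a nonlinear Schr\"odinger equation with potential in one dimension}, Proc. Roy. Soc. Edinburgh Sect. A \textbf{133} (2003), 409--437.
\bibitem{Ma08} M. Mari\c{s}, \emph{Nonexistence of supersonic traveling waves for nonlinear Schr\"odinger equations with nonzero conditions at infinity}, SIAM J. Math. Anal. \textbf{40} (2008), 1076--1103.
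\bibitem{Pa} N. Pavloff, \emph{Breakdown of superfluidity of an atom laser past an obstacle}, Phys. Rev. A \textbf{66} (2002), 013610.
\end{thebibliography}

\end{document}
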